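# A short proof of the smoothing–Strichartz estimate for small magnetic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the global smoothing–Strichartz estimate of Georgiev, Stefanov and Tarulli for the Schrödinger equation with a small time-dependent magnetic potential, endpoint included. The only dispersive estimate we quote is the free Strichartz estimate. All inhomogeneous smoothing and mixed estimates follow from one kernel identity, and the magnetic term is handled without commutators. The proof needs smallness of $\operatorname{div}A$ only, in place of $\nabla A$.

## 1. The theorem

Let $n\ge3$, $p=\frac{2n}{n-2}$ and $p'=\frac{2n}{n+2}$. For a vector field $A(t,x)$, put $\Delta_A=\sum_j(\partial_j+iA_j)^2$ and consider
$$\partial_tu-i\Delta_Au=F,\qquad u(0)=f. \tag{1}$$

### Norms

Fix a smooth radial function $\chi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\varphi(\xi)=\chi(\xi)-\chi(2\xi)$. With $D=-i\nabla_x$, write
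$$u_k=P_ku=\varphi(2^{-k}D)u,\qquad u_{\le k}=\chi(2^{-k}D)u,\qquad u_{>k}=u-u_{\le k}.$$
We write $L^qL^r$ for $L^q_tL^r_x$. The Strichartz spaces are
$$S=L^\infty L^2\cap L^2L^p,\qquad N=L^1L^2+L^2L^{p'}.$$
By Hölder's inequality, the $S$ norm is equivalent to the supremum of all admissible $L^qL^r$ norms. With $\Omega_m=\mathbb R\times\{2^m\le|x|<2^{m+1}\}$, $m\in\mathbb Z$, set
$$\|F\|_B=\sum_m2^{m/2}\|F\|_{L^2(\Omega_m)},\qquad \|v\|_{B^*}=\sup_m2^{-m/2}\|v\|_{L^2(\Omega_m)},$$
$$\|v\|_{S_k}=\|v\|_S+2^{k/2}\|v\|_{B^*}.$$
The spaces of [GST] are then given by
$$\|u\|_{X'}^2=\sum_k\|u_k\|_{S_k}^2,\qquad \|F\|_Y^2=\sum_k2^{-k}\|F_k\|_B^2,\qquad X=N+Y.$$

### Statements

Let $U(t,s)$ be the propagator of (1), which [GST] denote by $e^{i(t-s)\Delta_A}$.

**Theorem A** ([GST, Theorem 1.1]). *There is $\varepsilon>0$ such that, if $A$ is real and*
$$\|\nabla A\|_{L^\infty L^{n/2}}+\sup_k\sum_m2^m\|A_{\le k}\|_{L^\infty(\Omega_m)}\le\varepsilon, \tag{2}$$
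*then the solutions of (1) satisfy*
$$\|u\|_{X'}\lesssim\|f\|_{L^2}+\|F\|_X, \tag{3}$$
*and every Schwartz function $F$ satisfies*
$$\Big\|\int_{s<t}U(t,s)F(s)\,ds\Big\|_{X'}\lesssim\|F\|_X. \tag{4}$$

As in [GST], $A$ vanishes at spatial infinity, so that $A(t)\in L^n$ by Sobolev's inequality. We prove the following stronger statement.

**Theorem 1.** *There is $\varepsilon=\varepsilon(n)>0$ with the following property. Let $A$ be real or complex, let $V=\operatorname{div}A$, and suppose that*
$$\|V\|_{L^\infty L^{n/2}}+\sum_m2^m\|A\|_{L^\infty(\Omega_m)}\le\varepsilon. \tag{5}$$
*Then for all $f\in L^2$ and $F\in X$, equation (1) has exactly one solution in $\mathcal X=C(\mathbb R;L^2)\cap X'$. This solution satisfies (3), and (4) holds for all $F\in L^1L^2$. The constants depend only on $n$.*

Condition (2) implies (5), up to a dimensional constant. Indeed, $A_{\le k}\to A$ almost everywhere as $k\to\infty$, and Fatou's lemma applies to the sum over $m$. The converse fails: a small multiple of $\mathbf 1_{\{1<|x|<2\}}\,(-x_2,x_1,0,\dots,0)$ is divergence free and satisfies (5), but its gradient is not a function.

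The argument of [GST] presupposes that $u\in X'$. For completeness, we check at the end of §5 that under (2) every solution has this property.

### Previous work

The proof in [GST] quotes three dispersive results:

- the Keel–Tao estimates [KT];
- the homogeneous and inhomogeneous smoothing estimates of Kenig, Ponce and Vega (see [KPV]);
- the mixed endpoint estimate of Ionescu and Kenig [IK, Lemma 3].

The last is the delicate one. Both of its time exponents equal $2$, so the Christ–Kiselev lemma in time does not give it. The proof then passes to a paradifferential equation and estimates a main term and three error terms, using Calderón commutator estimates.

I know of no simpler proof of Theorem A in the literature, and related later results have different hypotheses. The papers [EGS] and [G] treat large time-independent potentials, without the endpoint. The paper [DFVV] reaches the endpoint for time-independent potentials, again by quoting [IK]. The papers [T] and [MMT] allow time-dependent coefficients and variable metrics. They use an outgoing parametrix and assume pointwise decay of the divergence of the first-order coefficient.

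### What is new

**1. One identity replaces the quoted inhomogeneous estimates of [KPV] and [IK].** If $K$ is the free kernel, localized to a compact set of frequencies with $\xi_1>0$, then
$$\mathbf 1_{t>0}K=\mathbf 1_{x_1>0}K+\text{a rapidly decreasing function}.$$
The underlying idea, that a source on a hyperplane radiates a free wave cut off to a half-space, appears in Bejenaru–Ionescu–Kenig–Tataru [BIKT, §7]. There it is obtained by a space-time Fourier computation with a mollified cutoff. With sharp cutoffs in physical space, it needs only non-stationary phase.

**2. The paradifferential reduction and all commutators are removed.** We split $u$ once and let the derivative fall on the lower of the input and output frequencies. This is a familiar device when the divergence is controlled (compare the hypotheses of [MMT]). The field $A$ is never decomposed in frequency, and only one paraproduct, involving $V$, remains.

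The weaker hypothesis (5), and existence and uniqueness, come at no extra cost.

## 2. Preliminaries

We quote two standard results. The first is the free Strichartz estimate [KT], which involves neither smoothing norms nor potentials:
$$\|e^{it\Delta}f\|_S\lesssim\|f\|_2,\qquad \Big\|\int_{s<t}e^{i(t-s)\Delta}F(s)\,ds\Big\|_S\lesssim\|F\|_N. \tag{KT}$$
The second consists of the square function and maximal function bounds [St]: for $1<r<\infty$,
$$\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_r\simeq\|g\|_r,\qquad \big\|\sup_k|g_{\le k}|\big\|_r\lesssim\|g\|_r. \tag{LP}$$
Since $p'\le2\le p$, (LP) and Minkowski's inequality give
$$\sum_k\|F_k\|_N^2\lesssim\|F\|_N^2,\qquad \|u\|_S^2\lesssim\sum_k\|u_k\|_S^2\le\|u\|_{X'}^2. \tag{6}$$
In particular, $\mathcal X$ is a Banach space under the $X'$ norm.

**Meaning of the equation.** Expanding the square gives $i\Delta_A=i\Delta+L$, where
$$Lu=-2\operatorname{div}(Au)+(V-iA\cdot A)u.$$
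By (5), $\|A\|_{L^\infty L^n}\lesssim\varepsilon$. So Hölder's and Sobolev's inequalities show that $L$ maps $L^2L^p$ to $L^2H^{-1}$. A *solution* is a function $u\in C(\mathbb R;L^2)\cap L^2_{\rm loc}(\mathbb R;L^p)$ that satisfies (1) in distributions.

Hölder's inequality also gives $B\subset L^2L^{2n/(n+1)}$, and Bernstein's inequality then gives $\|F_k\|_{L^2L^2}\lesssim2^{k/2}\|F_k\|_B$. Hence $N$, $B$ and $Y$ all embed continuously in $L^1_{\rm loc}(\mathbb R;H^{-1})$. On each of them, the Duhamel integral
$$\mathcal DF(t)=\int_0^te^{i(t-s)\Delta}F(s)\,ds$$
is well defined and belongs to $C(\mathbb R;H^{-1})$. Equation (1) is equivalent to
$$u=e^{it\Delta}f+\mathcal DF+\mathcal DLu. \tag{7}$$

## 3. The free equation

**Lemma 2.** *Let $a\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Uniformly in $k\in\mathbb Z$,*
$$\|a(2^{-k}D)e^{it\Delta}f\|_{S_k}\lesssim\|f\|_2,\qquad \|a(2^{-k}D)\mathcal DF\|_{S_k}\lesssim\min\big(\|F\|_N,\;2^{-k/2}\|F\|_B\big).$$

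*Proof.* By the scaling $(t,x)\mapsto(4^kt,2^kx)$, we may take $k=0$. By density, we may take $F\in C_c^\infty(\mathbb R^{1+n})$. All the norms are rotation invariant, so after a finite partition of unity we may assume that $\Gamma=\operatorname{supp}a$ is a compact subset of $\{\xi_1>0\}$.

Write $x=(x_1,x')$ and put
$$E=L^1_{x_1}L^2_{t,x'},\qquad E^*=L^\infty_{x_1}L^2_{t,x'},\qquad W=S\cap E^*.$$
Since $|x_1|<2^{m+1}$ on $\Omega_m$, we have $\|F\|_E\lesssim\|F\|_B$ and $\|v\|_{S_0}\lesssim\|v\|_W$. It therefore suffices to prove the estimates with $E$ and $W$ in place of $B$ and $S_0$.

**Step 1: free waves.** This is the usual Plancherel argument [KPV]. The map $\Phi(\xi)=(-|\xi|^2,\xi')$ is injective on $\{\xi_1>0\}$, and its Jacobian has modulus $2\xi_1\simeq1$ on $\Gamma$. If $\operatorname{supp}\hat h\subset\Gamma$, then
$$e^{it\Delta}h(x)=(2\pi)^{-n}\int_\Gamma e^{i(t,x')\cdot\Phi(\xi)}\,e^{ix_1\xi_1}\hat h(\xi)\,d\xi.$$
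Change variables to $\Phi(\xi)$ and apply Plancherel's theorem in $(t,x')$, with $x_1$ fixed. This bounds the $E^*$ norm. Together with (KT), we obtain
$$\|e^{it\Delta}h\|_W\lesssim\|h\|_2\qquad\text{whenever }\operatorname{supp}\hat h\subset\Gamma. \tag{8}$$
This proves the first estimate.

**Step 2: the kernel identity.** Let
$$K(t,x)=(2\pi)^{-n}\int e^{i(x\cdot\xi-t|\xi|^2)}a(\xi)\,d\xi,$$
and define $R$ by
$$\mathbf 1_{t>0}K=\mathbf 1_{x_1>0}K+R. \tag{9}$$
Then $|R|\le|K|$, and $R$ vanishes unless $tx_1\le0$. If $tx_1\le0$ and $\xi\in\Gamma$, the gradient $x-2t\xi$ of the phase satisfies
$$|x-2t\xi|\ge|x_1|+2|t|\xi_1\gtrsim|t|,\qquad\text{and hence}\qquad|x-2t\xi|\gtrsim|t|+|x|.$$
All $\xi$-derivatives of the phase are $O(|t|+|x|)$ on $\Gamma$. Repeated integration by parts therefore gives, for every $M$,
$$|R(t,x)|\lesssim_M(1+|t|+|x|)^{-M}. \tag{10}$$

**Step 3: sources in $E$.** Let $*'$ denote convolution in $(t,x')$ only, and let $g(t,x')$ be a test function. By the definition of $K$,
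$$K*'g=e^{it\Delta}h,\qquad\text{where }\ \hat h(\xi)=a(\xi)\,\hat g(\Phi(\xi)).$$
The change of variables in Step 1 gives $\|h\|_2\lesssim\|g\|_2$. By (9) and (10),
$$|(\mathbf 1_{t>0}K)*'g|\lesssim|e^{it\Delta}h|+\langle x_1\rangle^{-2}\,(\omega*'|g|)(t,x'),\qquad \omega=\langle t\rangle^{-2}\langle x'\rangle^{-n}.$$
The first term has $W$ norm $\lesssim\|g\|_2$, by (8). So does the second, because Young's inequality, in $x'$ and then in $t$, gives
$$\|\omega*'|g|\|_{L^q_tL^r_{x'}}\lesssim\|g\|_2\qquad(2\le q,r\le\infty).$$

Now consider the retarded operator
$$TF=a(D)\int_{s<t}e^{i(t-s)\Delta}F(s)\,ds=(\mathbf 1_{t>0}K)*F.$$
With $g_y(t,x')=F(t,y,x')$, we have
$$TF(t,x)=\int_{\mathbb R}\big[(\mathbf 1_{t>0}K)*'g_y\big](t,x_1-y,x')\,dy.$$
The $W$ norm is translation invariant, so Minkowski's inequality gives
$$\|TF\|_W\lesssim\int\|g_y\|_2\,dy=\|F\|_E. \tag{11}$$

**Step 4: sources in $N$.** Write $z=(t,x)$. Since $T$ is a convolution operator, (11) gives, for every test function $G$,
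$$\Big|\int TF(z)\,G(-z)\,dz\Big|=\Big|\int F(z)\,TG(-z)\,dz\Big|\le\|F\|_N\|TG\|_S\lesssim\|F\|_N\|G\|_E.$$
Thus $\|TF\|_{E^*}\lesssim\|F\|_N$. Together with (KT), this gives $\|TF\|_W\lesssim\|F\|_N$.

Finally,
$$a(D)\mathcal DF=TF-e^{it\Delta}[TF(0)].$$
The function $TF(0)$ has Fourier support in $\Gamma$. Also $\|TF(0)\|_2\le\|TF\|_W$, because $TF$ is continuous in $L^2$. So (8) gives $\|a(D)\mathcal DF\|_W\lesssim\|TF\|_W$, which proves the second estimate. ∎

Choose $a=1$ on $\operatorname{supp}\varphi$ and apply Lemma 2 to $f_k$ and $F_k$. Then sum the squares, using (6) for the part of $F$ in $N$. We obtain
$$\|e^{it\Delta}f+\mathcal DF\|_{X'}\lesssim\|f\|_2+\|F\|_X. \tag{12}$$
The function on the left belongs to $\mathcal X$: its dyadic pieces are continuous in $L^2$, and their sum converges in $L^\infty L^2$.

## 4. The magnetic term

**Lemma 3.** *If (5) holds with $\varepsilon\le1$, then $\mathcal DL$ maps $\mathcal X$ to itself, and $\|\mathcal DLu\|_{X'}\lesssim\varepsilon\|u\|_{X'}$.*

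*Proof.* Since $1/p'=2/n+1/p$, Hölder's inequality and (6) give
$$\|(V-iA\cdot A)u\|_{L^2L^{p'}}\lesssim\varepsilon\|u\|_{L^2L^p}\lesssim\varepsilon\|u\|_{X'}.$$
By (12), it remains to treat $\operatorname{div}(Au)$.

Put $c_j=\|u_j\|_{S_j}$, so that $\|c\|_{\ell^2}=\|u\|_{X'}$. We use three bounds:
$$\|Av\|_B\le\varepsilon\|v\|_{B^*},\qquad \|u_j\|_{B^*}\le2^{-j/2}c_j,\qquad \|\nabla u_j\|_{B^*}\lesssim2^{j/2}c_j. \tag{13}$$
The first two are immediate from (5) and the definitions.

For the third, scale to $j=0$. Then $\nabla u_0$ is the spatial convolution of $u_0$ with a Schwartz function, so it suffices to show that
$$2^{-m/2}\|u_0(t,x-y)\|_{L^2(\Omega_m)}\lesssim(1+|y|)^{1/2}c_0\qquad(m\in\mathbb Z,\ y\in\mathbb R^n).$$
For $m\le0$, Hölder's inequality bounds the left side by $C2^{m/2}\|u_0\|_{L^2L^p}$. For $m>0$, use $\|u_0\|_{L^2(\mathbb R\times\{|x|\le\rho\})}\lesssim\rho^{1/2}\|u_0\|_{B^*}$ with $\rho=2^{m+1}(1+|y|)$. This proves (13).

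Now split $u=u_{>k-3}+u_{\le k-3}$ and apply the product rule to the second part:
$$P_k\operatorname{div}(Au)=P_k\operatorname{div}(Au_{>k-3})+P_k(A\cdot\nabla u_{\le k-3})+P_k(\widetilde V_k\,u_{\le k-3}). \tag{14}$$
Here $\widetilde V_k=\sum_{|j-k|\le3}V_j$. The other frequencies of $V$ do not contribute, because $u_{\le k-3}$ has Fourier support in $|\xi|\le2^{k-2}$.

Apply Lemma 2 to the first term of (14) with $a=\xi_l\varphi$ for $1\le l\le n$, and to the other two terms with $a=\varphi$. Writing $u^*=\sup_k|u_{\le k}|$ and using (13), we get
$$\begin{aligned}\|P_k\mathcal D\operatorname{div}(Au)\|_{S_k}&\lesssim2^{k/2}\|Au_{>k-3}\|_B+2^{-k/2}\|A\cdot\nabla u_{\le k-3}\|_B+\|\widetilde V_ku^*\|_{L^2L^{p'}}\\&\lesssim\varepsilon\sum_j2^{-|j-k|/2}c_j+\|\widetilde V_ku^*\|_{L^2L^{p'}}.\end{aligned}$$
By Young's inequality, the first term has $\ell^2_k$ norm $\lesssim\varepsilon\|u\|_{X'}$. For the second, Minkowski's inequality (as $p'\le2$), Hölder's inequality, (LP) and (6) give
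$$\Big(\sum_k\|\widetilde V_ku^*\|_{L^2L^{p'}}^2\Big)^{1/2}\le\Big\|\Big(\sum_k|\widetilde V_k|^2\Big)^{1/2}\Big\|_{L^\infty L^{n/2}}\|u^*\|_{L^2L^p}\lesssim\varepsilon\|u\|_{X'}.$$
This proves the estimate. Continuity of $\mathcal DLu$ in $L^2$ follows as it did after (12). ∎

## 5. Conclusion

**Proof of Theorem 1.** By Lemma 3, $\mathcal DL$ has norm at most $1/2$ on $\mathcal X$ when $\varepsilon$ is small. So (7) has exactly one solution in $\mathcal X$, namely
$$u=\sum_{l\ge0}(\mathcal DL)^l\big(e^{it\Delta}f+\mathcal DF\big).$$
Estimate (3) follows from (12).

The hypothesis and the norms are invariant under time translation, so the same conclusion holds for any initial time. This defines $U(t,s)$, with $\|U(\cdot,s)f\|_{X'}\lesssim\|f\|_2$. The operators $U(t,s)$ are uniformly bounded on $L^2$, and uniqueness gives $U(t,s)=U(t,0)U(s,0)^{-1}$. Hence they are strongly continuous in $(t,s)$.

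For $F\in L^1L^2$, let
$$w(t)=\int_{s<t}U(t,s)F(s)\,ds.$$
Cutting off in time does not increase the $X'$ norm, so $w\in\mathcal X$ by Minkowski's inequality. By Duhamel's principle, $\partial_tw-i\Delta_Aw=F$. Estimate (3) with initial time $t_0$ therefore gives
$$\|w\|_{X'}\lesssim\|w(t_0)\|_2+\|F\|_X\lesssim\int_{s<t_0}\|F(s)\|_2\,ds+\|F\|_X.$$
Letting $t_0\to-\infty$ proves (4). ∎

Since (2) implies (5), this proves Theorem A for solutions in $X'$.

**Complement: under (2), every solution lies in $X'$.** It suffices to show that a solution $w$ with $f=0$ and $F=0$ vanishes. This is Friedrichs' classical mollifier argument.

Let $\sigma\in C_c^\infty(\mathbb R^n)$ be real and even with integral $1$, and let $\sigma_h=h^{-n}\sigma(\cdot/h)$. Since $A$ is real, integrating by parts and symmetrizing gives
$$\begin{aligned}\frac12\frac d{dt}\langle w,\sigma_h*w\rangle={}&\iint\frac{A(x)-A(x-hz)}h\cdot\nabla\sigma(z)\,\operatorname{Re}\big(w(x)\overline{w(x-hz)}\big)\,dx\,dz\\&+\operatorname{Re}\big\langle(V-i|A|^2)w,\sigma_h*w\big\rangle.\end{aligned}$$
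Both terms are $O(\|w(t)\|_p^2)$ uniformly in $h$, and this bound is locally integrable in $t$.

As $h\to0$, the difference quotient tends to $(z\cdot\nabla)A$ in $L^{n/2}$. Since $\int z_j\partial_l\sigma\,dz=-\delta_{jl}$, the first term tends to $-\int V|w|^2$. The second tends to $\int V|w|^2$. By dominated convergence, $\|w(t)\|_2$ is constant, so $w=0$. Thus Theorem A holds for all solutions. ∎
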